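\documentclass[aps,prl,reprint,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\pf}{\par\smallskip\noindent\textit{Proof.} }
\newcommand{\done}{\hfill$\square$\par\medskip}
\begin{document}
\title{Equality of the localization length exponents at the integer
quantum Hall transition on a tight-binding lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exponent $\nu$ of the integer quantum Hall transition is extracted
from Lyapunov exponents in some studies and from conductances in others,
while rigorous localization criteria use averaged Green's functions.
These quantities weight rare disorder configurations differently, and at
some random critical points they have different exponents. We prove that
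this cannot happen for non-interacting electrons on a square lattice in
a magnetic field. The typical localization length, the average
localization length, and the crossover lengths of the Lyapunov exponent
and of the median and mean conductance agree up to powers of their
logarithm. They therefore define the same $\nu$. The proof uses no
scaling hypothesis. It does not give the numerical value of $\nu$.
\end{abstract}
\maketitle

The plateaus of the integer quantum Hall (IQH) effect \cite{Kli} owe
their existence to Anderson localization, and the steps between them to
its failure. A Landau band with nonzero Chern number cannot be localized
throughout \cite{BES,AG,GKS,PRR}. Near a critical energy $E_\mathrm{c}$,
the localization length is expected to behave as
$\xi\sim|E-E_\mathrm{c}|^{-\nu}$.

Puschmann \textit{et al.} \cite{PCSV} found $\nu=2.58(3)$ from the
Lyapunov exponents of a tight-binding model. The conductance of the
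Chalker-Coddington (CC) network later gave $\nu=2.609(7)$ \cite{DSG22},
although a slow drift of the exponent has also been reported
\cite{DSG21}. Transport experiments give about $2.38$ \cite{Li}.

Any comparison of these numbers assumes that there is only one exponent
to measure. This is not automatic. A Lyapunov exponent describes a typical
sample, whereas an averaged transmission can be dominated by rare ones.
At the delocalization transition of a random-hopping chain, the typical
and average lengths have exponents $1$ and $2$ \cite{Fis,BF}. It has been
argued more generally that finite-size and intrinsic exponents of
disordered systems can differ \cite{PSZ}, and the smallest Lyapunov
exponent has been questioned as a scaling variable in two dimensions
\cite{Sus}. Rigorous finite-volume criteria \cite{ASFH} bound the average
length, and hence the typical one, from above by a finite-size length. We
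know of no published converse strong enough to compare exponents. The
recently announced proof of pure point spectrum in two dimensions
\cite{OAI} concerns zero field and gives no decay rates.

In this Letter, we prove the converse for the model of Ref.\ \cite{PCSV},
with only a logarithmic loss. The exponent defined by its Lyapunov
exponents is thus also the exponent of its conductance and of its
averaged Green's function. We first define the model and the lengths,
then state the theorem and explain the idea, and finally discuss the
scope of the result. Complete proofs are in the Supplemental Material.

The Hamiltonian on the square lattice is
\begin{equation}
H=\sum_j u_j|j\rangle\langle j|
 +\sum_{\langle j,k\rangle}e^{i\varphi_{jk}}|j\rangle\langle k| .
\label{eq:H}
\end{equation}
The phases vanish on horizontal bonds and equal $\pm2\pi\Phi j_1$ on the
vertical bonds of column $j_1$. The flux $\Phi$ is rational with
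denominator $q$. The $u_j$ are independent and have a common bounded
density supported in $[-W/2,W/2]$. This includes the box distribution of
Ref.\ \cite{PCSV}, for any $W>0$. Energies lie in a fixed bounded
interval. Constants $c,C>0$ may change from line to line and depend only
on this interval, on $\Phi$, and on the density.

We write $\E$ for the disorder average and $G_\Omega=(H_\Omega-E)^{-1}$
for the Green's function of a finite region $\Omega$. Distances are in the
maximum norm, and $\Lambda_r(x)$ is the square of radius $r$ around $x$,
with $\Lambda_r=\Lambda_r(0)$. Our reference length is the finite-size
length
\begin{align}
\ell(E)&=\min\{r\ge r_0:\ b_r(E)<r^{-5}\},\label{eq:ell}\\
b_r(E)&=\max_{|v|=r}\E|G_{\Lambda_r}(0,v)|^{1/4},\nonumber
\end{align}
where the constant $r_0$ is fixed in Lemma 2 below. We set $\ell=\infty$
if there is no such $r$.

Consider a cylinder of $N$ columns and circumference $L$, and let
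$G_{1,N}$ be the block of its Green's function between the end columns.
The dimensionless Lyapunov exponent of Ref.\ \cite{PCSV} is
\begin{equation}
\Gamma(E,L)=L\gamma,\qquad
\gamma=-\lim_{N\to\infty}\frac{\E\ln\|G_{1,N}\|}{N},
\end{equation}
with the Hilbert-Schmidt norm. The typical and average localization
lengths of the plane are given by
\begin{align}
\xi_\mathrm{typ}^{-1}&=\limsup_{L\to\infty}\gamma(E,L),\\
\xi_\mathrm{av}^{-1}&=-\limsup_{N\to\infty}\limsup_{R\to\infty}
 \frac4N\ln\E|G_{\Lambda_R}(0,Ne_1)|^{1/4}.
\end{align}
To define the conductance we take $N=L$ and attach wide-band leads, that
is, we add $-i$ to the potential in both end columns. If $G^\mathrm{o}$
is the resulting Green's function, the Landauer conductance is
$g=4\|G^\mathrm{o}_{1,L}\|^2$ \cite{FL}. We denote its median by
$g_\mathrm{med}$.

We can now state the result.

\head{Theorem.} \textit{For every $E$ and every $L\ge3$, with
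$M=\min(L,\ell)$,}
\begin{equation}
\max\{\Gamma,\,-\ln g_\mathrm{med}\}\le C\,(1+L/\ell)\,(\ln M)^9 .
\label{eq:upper}
\end{equation}
\textit{If $\ell<\infty$ and $L\ge C\ell$, then}
\begin{equation}
\min\{\Gamma,\,-\ln\E g\}\ge c\,(L/\ell)\ln\ell .
\label{eq:lower}
\end{equation}
\textit{If $\ell<\infty$, both $\xi=\xi_\mathrm{typ}$ and
$\xi=\xi_\mathrm{av}$ satisfy}
\begin{equation}
c\,\ell/(\ln\ell)^9\le\xi\le C\,\ell/\ln\ell .
\label{eq:xi}
\end{equation}

Inequality (\ref{eq:lower}) and the right half of (\ref{eq:xi}) follow
from the method of Ref.\ \cite{ASFH}. Our contribution is
(\ref{eq:upper}) and the left half of (\ref{eq:xi}).

Simulations determine $\nu$ from a finite-size crossover, and the theorem
covers this too. Since $g_\mathrm{med}\le2\E g$, each of $\Gamma$,
$-\ln g_\mathrm{med}$, and $-\ln\E g$ obeys both (\ref{eq:upper}) and
(\ref{eq:lower}). For any one of them, let $L_\times(E)$ be the smallest
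$L$, above a large fixed constant, at which it exceeds $(\ln L)^{10}$.
Then
\begin{equation}
\ell<L_\times\le C\ell(\ln\ell)^9 .
\end{equation}
As $E$ approaches a mobility edge $E_\mathrm{c}$ through localized
energies, $\ell$ diverges and therefore
\begin{equation}
\frac{\ln\xi_\mathrm{typ}}{\ln\ell}\to1,\quad
\frac{\ln\xi_\mathrm{av}}{\ln\ell}\to1,\quad
\frac{\ln L_\times}{\ln\ell}\to1 .
\label{eq:same}
\end{equation}
\textit{If any one of these six lengths behaves as
$|E-E_\mathrm{c}|^{-\nu+o(1)}$, then all of them do, with the same
$\nu$.} Equation (\ref{eq:same}) also holds if the divergence is faster
than every power, as it would be for marginal scaling \cite{DSG21}.

A mobility edge exists in each band of nonzero Chern number whose
adjacent gaps exceed $W$. According to the band data in
Ref.\ \cite{PCSV}, this covers the universal regime $\Phi\le1/10$ studied
there.

The proof treats $-\ln|G(x,y)|$ as a distance. Averaging over one
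potential shows that it satisfies the triangle inequality up to a small
error. If two sites are far apart in this distance, many of its level
curves run between them. Near each curve the Green's function is either
confined to a small region or extends far. Both properties can be
certified by the potentials in a band around the curve, and different
bands are disjoint. Reimer's inequality \cite{Rei} then shows that one
shape of curve occurs with probability close to one, and copies of this
shape can be joined into circuits. Circuits of the first kind would
localize the electrons on a scale below $\ell$. Circuits of the second
kind short-circuit the level curves. In both cases there can be only a
few level curves.

The classical analog of the theorem is the relation between the
first-passage time constant and the correlation length in planar
percolation, due to Chayes, Chayes, and Durrett \cite{CCD}. Our circuit
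construction borrows the length-doubling idea of Bollob\'as and Riordan
\cite{BR} and a reflection argument like that of Tassion \cite{Tas}.
Those works rely on positive correlations, which interference does not
allow here.

In summary, we have shown that rare regions cannot split the localization
length exponent of the model (\ref{eq:H}). A difference between its
Lyapunov and conductance exponents, as defined above, can only be a
finite-size effect. This removes one single-particle explanation for the
gap between $\nu=2.58(3)$ and experiment.

Our result does not sharpen the numerical estimate of $\nu$. Nor do we
prove that the divergence is a power law, that a band has only one
critical energy, or that the lattice model and the CC network share a
universality class. Exponents obtained by counting states with nonzero
Chern number \cite{Zhu} are not treated. We expect the power $9$ of the
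logarithm to be an artifact of the method.

\clearpage
\onecolumngrid
\begin{center}
{\large\bf Supplemental Material}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

The sections below give the basic Green's function estimates, two
criteria for localization, the construction of circuits, the central
estimate on a torus, the proof of the theorem, and the existence of the
transition.

\section{Details of the Green's function estimates}

Regions are finite subsets of the plane, a cylinder, or a torus. The
matrix $H_\Omega-E$ is almost surely invertible, because its determinant
is a nonzero polynomial in the potentials. We put
$d(x,y)=-\ln|G(x,y)|$, which is symmetric for real $E$. Paths and circuits
consist of nearest-neighbor steps.

In the plane, the distribution of $H$ is invariant under all lattice
symmetries, up to gauge transformations and complex conjugation. On a
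torus whose horizontal period is a multiple of $q$, the same holds for
translations by $q\Z^2$ and for reflections in the two axes.

We use the a priori bound of Aizenman and Molchanov \cite{AM,AW}. For
every region and every real or complex energy,
\begin{equation}
\E_{u_x,u_y}|G(x,y)|^{1/2}\le C,\label{S:apriori}
\end{equation}
where only $u_x$ and $u_y$ are averaged.

We also use Green's formula. Let $(H-E)\psi=0$ on a set $V$, and let
$w\in V$. Applying $G$ to $(H-E)1_V\psi=[H,1_V]\psi$ gives
\begin{equation}
|\psi(w)|\le\sum_{(v,v')}|G(w,v)|\,|\psi(v')|,\label{S:green}
\end{equation}
where the sum is over ordered pairs of neighbors with exactly one member
in $V$. The function $\psi$ need only be defined on $V$ and its neighbors.

\head{Lemma 1.} \textit{Let $\Omega$ be connected, let $x,v,y\in\Omega$ be
distinct, and let $t\ge0$. Then}
\begin{align}
&\Pb\{d(x,y)>d(x,v)+d(v,y)+t\}\le Ce^{-t},\label{S:tri}\\
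&\Pb\{d_\Omega(x,y)>d_{\Omega\setminus v}(x,y)+t\}\le Ce^{-t/4},
 \label{S:del}\\
&\Pb\{d(x,y)>t\}\le Ce^{-t/24}\quad\text{if $x,y$ are neighbors},
 \label{S:nn}\\
&[\E\,d(x,y)^2]^{1/2}\le C\,\mathrm{dist}_\Omega(x,y),\qquad
 \mathrm{Var}\,d(x,y)\le C|\Omega|,\label{S:mom}
\end{align}
\textit{where $\mathrm{dist}_\Omega$ is the graph distance.}

\pf The Schur complement at $v$ gives
\[
G(x,v)=\frac{\alpha}{s},\qquad G(v,y)=\frac{\beta}{s},\qquad
G(x,y)=G_{\Omega\setminus v}(x,y)+\frac{\alpha\beta}{s},\qquad
s=u_v-\sigma .
\]
Here $\alpha$, $\beta$, and
$\sigma=E+\sum_{w,w'}H_{vw}G_{\Omega\setminus v}(w,w')H_{w'v}$ do not
depend on $u_v$. Hence $G(x,y)/[G(x,v)G(v,y)]=s(1+\kappa s)$, with
$\kappa$ independent of $u_v$. The modulus of this ratio is at least
$|s|/2$ if $|\kappa s|\le1/2$, and at least $|s+1/\kappa|/2$ otherwise. It
is below $e^{-t}$ only on a set of $u_v$ of length at most $8e^{-t}$. This
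proves (\ref{S:tri}).

Similarly, $G(x,y)/G_{\Omega\setminus v}(x,y)=(u_v-\sigma')/(u_v-\sigma)$
with $\sigma'$ independent of $u_v$. We have
$\Pb\{|u_v-\sigma'|<e^{-t/2}\}\le Ce^{-t/2}$, and (\ref{S:apriori}) gives
$\Pb\{|u_v-\sigma|>e^{t/2}\}\le Ce^{-t/4}$. This proves (\ref{S:del}). In
both arguments, a vanishing denominator makes the claim trivial.

For (\ref{S:nn}), delete the at most six other neighbors of $x$ and $y$
and use (\ref{S:del}) each time. The isolated bond has
$|G(x,y)|=|(u_x-E)(u_y-E)-1|^{-1}\ge c$.

The first bound in (\ref{S:mom}) follows by using (\ref{S:tri}) and
(\ref{S:nn}) along a shortest path, and (\ref{S:apriori}) for the negative
part of $d$. Finally, by Cramer's rule $G(x,y)$ is a ratio of two affine
functions of any one potential. The variance of $\ln|u-z|$ is bounded
uniformly in $z\in\mathbb{C}$. The Efron-Stein inequality \cite{ES}, which
bounds a variance by the sum of the expected single-variable variances,
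gives the second bound. \done

In particular $\E d(x,y)\le\E d(x,v)+\E d(v,y)+C$. We refer to repeated
use of this inequality as chaining.

\section{Finite-size criteria for localization}

The first criterion is a version of that in Ref.\ \cite{ASFH}. We include
the proof because we need it on cylinders and with an explicit rate.

\head{Lemma 2.} \textit{There is a constant $r_0\ge10$ with the following
property. Let $r\ge r_0$ and $b_r\le r^{-5}$ at a real or complex energy.
Let $\Omega$ lie in the plane or in a cylinder with $L\ge3r$. If $\Omega$
contains all sites within distance $R$ of $x$, and $|x-y|\ge R$, then}
\begin{equation}
\E|G_\Omega(x,y)|^{1/4}\le Cr^{-\lfloor R/2r\rfloor}.\label{S:decay}
\end{equation}

\pf Let $Q$ be a polynomial that is affine in each of two potentials, and
let $\|Q\|$ be the largest modulus of its coefficients. Using
$\E|\alpha u+\beta|^{-1/2}\le C\max(|\alpha|,|\beta|)^{-1/2}$ twice gives
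$\E|Q|^{-1/2}\le C\|Q\|^{-1/2}$. A ratio $X=|P/Q|$ of such polynomials
therefore has $\E X^{\pm1/2}\le C(\|P\|/\|Q\|)^{\pm1/2}$. Jensen's
inequality $\E X^{1/4}\ge(\E X^{-1/2})^{-1/2}$ then yields
\begin{equation}
(\E X^{1/2})^{1/2}\le C\,\E X^{1/4}.\label{S:rev}
\end{equation}

Suppose $\Lambda_{r+2}(x)\subset\Omega$ and
$y\in\Omega'=\Omega\setminus\Lambda_{r+1}(x)$. The resolvent identity gives
\begin{align*}
|G(x,y)|&\le\sum|G_{\Lambda_r(x)}(x,v)|\,|G(v',w)|\,|G_{\Omega'}(w',y)|,\\
|G_{\Omega'}(w',y)|&\le|G(w',y)|+\sum|G_{\Omega'}(w',z')|\,|G(z,y)|.
\end{align*}
The bonds $(v,v')$ leave $\Lambda_r(x)$, and the bonds $(w,w')$ and
$(z,z')$ leave $\Lambda_{r+1}(x)$. Take the power $1/4$ term by term. In
the first line, average over $u_{v'},u_w$ with (\ref{S:apriori}). The two
remaining factors are independent. In the second line, average over
$u_{w'},u_{z'}$ with the Cauchy-Schwarz inequality, (\ref{S:apriori}), and
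(\ref{S:rev}). The result is
\[
\E|G(x,y)|^{1/4}\le C_1r^3b_r\max_{|w-x|\le r+2}\E|G(w,y)|^{1/4}.
\]
For $r_0\ge C_1$ the prefactor is at most $1/r$. Iterate
$\lfloor R/2r\rfloor$ times and finish with (\ref{S:apriori}). \done

The second criterion requires only that a probability exceed a fixed
threshold. Given integers $r$ and $R$, call a site $z$ \emph{closed} if
some $\phi$ supported in $\Lambda_{10r}(z)$ satisfies
\begin{equation}
\|(H-E)\phi-\delta_z\|_1\le R^{-40}.\label{S:closed}
\end{equation}
This inequality involves only the potentials on the support of $\phi$. A
\emph{circuit around $x$} will always mean a circuit in $\Lambda_{6r}(x)$
that surrounds $\Lambda_{3r}(x)$.

\head{Lemma 3.} \textit{There are $p_0,c_0>0$ such that the following
holds for large $R$ and $1\le r\le c_0R/\ln R$. If a circuit of closed
sites around $0$ exists with probability at least $1-p_0$, then
$\ell\le R$.}

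\pf Let $G=G_{\Lambda_R}$, $|y|=R$, and $\mu=\max_{v,w}|G(v,w)|$. By
(\ref{S:apriori}), $\E\mu^{1/2}\le CR^4$. Let
$A=\{v:20r\le|v|\le R-20r\}$. If $v\in A$ is closed, applying $G$ to
(\ref{S:closed}) shows that $|G(0,v)|$ and $|G(y,v)|$ are at most
$\mu R^{-40}$.

Let $V$ be the set of sites reached from $0$ without visiting a closed
site of $A$. If $y\notin V$, then (\ref{S:green}) with $\psi=G(\cdot,y)$
gives $|G(0,y)|\le C\mu^2R^{-38}$. This case contributes at most
$CR^{-11/2}$ to $\E|G(0,y)|^{1/4}$.

If $y\in V$, a path without closed sites crosses $A$. Cover the plane by
the blocks $\Lambda_{3r}(z)$ with $z\in6r\Z^2$, and call a block bad if
there is no closed circuit around $z$. Every block that the path meets at
distances between $40r$ and $R-40r$ from the origin is bad. There is thus
a chain of $m\ge cR/r$ distinct bad blocks, each touching the next, which
starts at one of boundedly many blocks. Badness depends only on the
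potentials in $\Lambda_{16r}(z)$, so at least $m/121$ blocks of the chain
are independent. Hence $\Pb\{y\in V\}\le C8^mp_0^{m/121}\le Ce^{-m}$ for
small $p_0$. By the Cauchy-Schwarz inequality and (\ref{S:apriori}), this
case contributes at most $R^{-6}$ if $c_0$ is small. Thus $b_R<R^{-5}$.
\done

\section{Construction of circuits}

Let $L$ be large, $n=\ln L$, and $100qn\le r\le L/200$. Let $h$ be the
largest multiple of $q$ not exceeding $r/(100n)$, so that $r/h\le200n$. We
use the grid of horizontal and vertical lines through $h\Z^2$.

A \emph{traverse of width $m$} is a self-avoiding path of diameter at most
$2r$ that joins two parallel grid lines at distance $mh$ and otherwise
lies strictly between them. Among the traverses of the strip
$0\le j_1\le mh$ we single out two kinds of classes.
\begin{itemize}
\item The \emph{thin} class, for $m\ge3$, consists of those that stay in
$h\le j_2\le(m-1)h$.
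\item The \emph{skew} class with parameter $t\in h\Z$ consists of those
whose left endpoint has height in $[0,h]$, whose lowest height is at least
$-t$, and whose greatest height is at least $t+3h$.
\end{itemize}
A \emph{type} is an image of a nonempty class under a symmetry of the
grid. It is specified by $m$, possibly $t$, a position, and an
orientation. At most $T=\lceil Cn^4\rceil$ types therefore have a member
in a given square of radius $20r$. We call a grid symmetry \emph{turned}
if it exchanges the horizontal and vertical directions.

\head{Lemma 4.} \textit{(a) Every self-avoiding path that starts at $z$
and is stopped on reaching distance $r$ from $z$ has a subpath of some
type.}

\textit{(b) For every type $\tau$ and site $x$ there is a family of at
most $Cn$ images of $\tau$, some turned and some not, whose members lie in
$\Lambda_{20r}(x)$ and which has the following property. If one path is
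chosen from each image, the intersection graph of these paths is
connected, and their union contains a circuit around $x$.}

\pf (a) Suppose that no subpath has a type. Consider a subpath that is a
traverse of width $m$. Let $a_+$ and $a_-$ be its largest excursions in
the two transverse directions, measured from its starting point.

We have $a_++a_->(m-3)h$, since otherwise the traverse has a thin type. We
have $a_++a_-<(m+5)h$, since otherwise it contains a perpendicular
traverse of width $m+3$, which has a thin type. We also have
$|a_+-a_-|<4h$. Indeed, if $a_+\ge a_-+4h$, shift the starting height into
$[0,h)$ and let $t$ be the least multiple of $h$ such that the path stays
at heights $\ge-t$. Then $t<a_-+h$, the path reaches height $t+3h$, and it
has a skew type. The opposite sign is symmetric. Altogether,
\begin{equation}
(m-7)h/2<a_\pm<(m+9)h/2.\label{S:reach}
\end{equation}

For $m>20$, cut the traverse where it first completes a traverse of width
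$m-20$. By (\ref{S:reach}), applied to the first piece and to the whole,
the first piece attains neither transverse extreme of the whole. The
second piece thus attains both, and contains a perpendicular traverse of
width $m-20$. So every traverse of width $m$ contains two bond-disjoint
traverses of width $m-20$. It follows that it has at least
$2^{\lfloor(m-1)/20\rfloor}$ bonds.

Our path contains a traverse with $m\ge r/h-2\ge100n-2$. It then has at
least $2^{5n-2}>L^2$ bonds. This is impossible for a self-avoiding path in
$\Lambda_r(z)$.

(b) We first build a chain inside a strip of width $mh\le2r$. For the thin
class, let $\alpha_i$ belong to its translate by $(ih,0)$. Let $\beta_i$
be a vertical traverse of $0\le j_2\le mh$ that stays in
$(i+1)h\le j_1\le(i+m-1)h$. These traverses form a turned image of the
class. By planarity, $\beta_i$ meets both $\alpha_i$ and $\alpha_{i+1}$.

For the skew class, let $\alpha_i$ belong to its translate by $(0,ih)$,
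and $\beta_i$ to its image under $j_2\mapsto ih-j_2$. A traverse divides
its strip into a lower and an upper part. Hence, of two disjoint
traverses, the one with the lower left endpoint has the strictly smaller
maximal height. The left endpoint of $\alpha_0$ is not above those of
$\beta_2$ and $\beta_3$. But $\alpha_0$ reaches height $t+3h$, which
$\beta_2$ and $\beta_3$ do not exceed. So $\alpha_0$ meets both. By
translation, $\beta_{i+3}$ meets $\alpha_i$ and $\alpha_{i+1}$.

In either case, $Cn$ paths form a connected chain of length $16r$. Place
two horizontal and two vertical chains in strips along the four sides of
$\Lambda_{6r}(x)\setminus\Lambda_{3r}(x)$. They cross at the corners, and
their union contains the required circuit. \done

A set $S$ of sites \emph{witnesses} an event in a given configuration if
every configuration with the same potentials on $S$ belongs to the event.
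The van den Berg-Kesten-Reimer inequality states that a Borel event $A$ has
$k$ pairwise disjoint witnesses with probability at most $\Pb(A)^k$. It
holds for any finite family of independent real variables and needs no
monotonicity \cite{Rei,AGH}. All events below are semialgebraic, hence
Borel.

\head{Lemma 5.} \textit{Let $k\ge1$ and $p=2T\ln(4TL)/k\le Cn^5/k$.
Consider at most $T$ events. Suppose that, with probability at least
$1/(4L)$, there are at least $k/2$ disjoint sets each of which witnesses
one of them. Then one of the events has probability at least $1-p$.}

\pf In such a configuration some event has at least $k/(2T)$ disjoint
witnesses. If all probabilities were below $1-p$, this would have
probability less than $Te^{-pk/2T}=1/(4L)$. \done

\section{Attenuation below the finite-size length}

\head{Proposition.} \textit{Let $\T=\Z_K\times\Z_L$, where $q$ divides
$K$, $3\le L\le K\le L^6$, and $L\le\ell^4$. Put $n=\ln L$ and
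$M=\min(L,\ell)$. For distinct $x,y$ in the same row,}
\begin{equation}
\E\,d_\T(x,y)\le Cn^8+C|x-y|\,n^9/M.\label{S:prop}
\end{equation}

\pf By (\ref{S:mom}) we may assume that $L$ is large. Then so is
$M\ge L^{1/4}$. By chaining, it suffices to prove $\E d(x,y)\le Cn^8$ for
$|x-y|\le r_*=\lfloor cM/n\rfloor$, where $c$ is small. We lift functions
on $\T$ periodically to $\Z^2$. All squares used below embed in $\T$.

\textit{Step 1: a metric.} Let $\epsilon=L^{-300}$. Let $\cG$ be the event
that $G$ exists and satisfies
\[
|G(v,w)|\le\epsilon^{-1},\qquad
|G(v,w)|\ge\epsilon|G(v,z)||G(z,w)|,\qquad |G(v,v')|\ge\epsilon,
\]
for all pairs, all distinct triples, and all neighbors, respectively.
Since $|\T|\le L^7$, (\ref{S:apriori}) and Lemma 1 give
$\Pb(\cG^c)\le L^{-2}$. By (\ref{S:mom}), $\cG^c$ contributes at most $C$
to $\E d(x,y)$.

On $\cG$, define $D$ by $|G(v,w)|=\epsilon^{D(v,w)-2}$ for $v\ne w$, and
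$D(v,v)=0$. This is a metric, and neighbors have distance at most $3$. Let
$B(z,t)$ denote its closed balls. Since $d\le300nD$, it remains to show
that $\E[D(x,y);\cG]\le Cn^7$.

Let $t\ge10$, let $S$ be $B(z,t)$ or the connected component of $z$ in it,
and put $\phi=1_SG(\cdot,z)$. Both ends of a bond leaving $S$ have
$D$-distance more than $t-3$ from $z$. Therefore
\begin{equation}
\|(H-E)\phi-\delta_z\|_1\le4|\T|\epsilon^{t-5}\le\epsilon^{t-6}.
\label{S:cut}
\end{equation}
Now take $S=B(z,50)$. Consider a second configuration in $\cG$, marked by
primes, with the same potentials on $S$. Applying $G'$ to (\ref{S:cut})
gives $|G'(w,z)-G(w,z)|\le2\epsilon^{43}$ for all $w$. Hence
\begin{equation}
B(z,t)\subset B'(z,t+1),\qquad B'(z,t)\subset B(z,t+1)\qquad(t\le40).
\label{S:stab}
\end{equation}

\textit{Step 2: level curves.} Let $f=D(x,\cdot)$. A \emph{level} is an
integer $j\ge1$ with $120j<f(y)$. We must show that the expected number of
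levels on $\cG$ is at most $Cn^7$.

Fix a level. In $\Lambda_{3r_*}(x)$, consider the bonds that join
$\{f\le120j\}$ to its complement. Each plaquette has an even number of
them. Their dual bonds thus decompose into closed curves and curves ending
on the boundary. One of these curves crosses the row segment $[x,y]$ an
odd number of times. It must also cross the row outside this segment or
reach the boundary.

The corners of the plaquettes visited by this curve form a connected set
on which $|f-120j|\le6$. This set contains a site $z_j\in[x,y]$ and
extends at least to distance $\rho_j=\min(|z_j-x|,|z_j-y|)$ from $z_j$.
Different levels have different $z_j$, so at most $Cn$ levels have
$\rho_j<200qn$.

Group the other levels by the nearer endpoint $o\in\{x,y\}$ and by the
power of two $r$ with $r\le\rho_j<2r$. There are at most $Cn$ groups, each
with at most $r$ levels. We fix $o$ and $r$ and show that the expected
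size of the group is at most $Cn^6$.

Each level of the group has a self-avoiding path
$\pi_j\subset\Lambda_{3r}(o)$ from $z_j$ to distance $r$, on which
$|f-120j|\le6$. Call a site $z$ \emph{confined} if its component in
$B(z,10)$ lies in $\Lambda_{10r}(z)$. Let $X$ count the levels for which
all sites of $\pi_j$ are confined, and let $Y$ count the others. We set
$X=Y=0$ outside $\cG$.

\textit{Step 3: confined levels.} Define closed sites with $R=M-1$. A
confined site $z$ is closed by (\ref{S:cut}), and $B(z,10)$ witnesses
this. Let $A_\tau$ be the event that some path of type $\tau$ consists of
closed sites. By Lemma 4(a), for each level counted by $X$ the set
$\{|f-120j|\le16\}$ witnesses some $A_\tau$. These sets are disjoint.

Let $k$ be the largest integer with $\Pb\{X\ge k\}\ge1/L$. Then
$\E X\le k+1$, and we may assume $k\ge1$. By Lemma 5, some $A_\tau$ has
probability at least $1-Cn^5/k$. Closedness is local, so this probability
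is the same in the plane, and the same for all images of $\tau$. By Lemma
4(b), a closed circuit exists with probability at least $1-Cn^6/k$. If
this were at least $1-p_0$, Lemma 3 would give $\ell\le M-1$, which is
false. Hence $k\le Cn^6$ and $\E X\le Cn^6$.

\textit{Step 4: unconfined levels.} Now let $k$ be the largest integer
with $\Pb\{Y\ge k\}\ge1/L$, so that $\E Y\le k+1$. Let $p$ be as in Lemma
5. We may assume that $np$ is below a small fixed constant, since
otherwise $k\le Cn^6$.

For each level counted by $Y$, choose an unconfined site $z\in\pi_j$. The
balls $B(z,50)$ of the chosen sites lie in the sets $\{|f-120j|\le56\}$,
so they are disjoint.

Let $F_\tau$ be the event that $\cG$ fails or that some path of type
$\tau$ lies in a $D$-ball of radius $40$. Call $\tau$ \emph{frequent} if
$\Pb(F_\tau)\ge1-p$. The set of frequent types is deterministic and is
invariant under unturned grid symmetries. We need a type all of whose
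images are frequent. This requires an argument, because $F_\tau$ is not
local and the torus has no quarter-turn symmetry.

Call a site $z$ \emph{$t$-ordinary} if every type with a member inside
$B(z,t)\cap\Lambda_{2r}(z)$ is frequent. If a chosen site $z$ is not
$39$-ordinary, then by (\ref{S:stab}) the ball $B(z,50)$ witnesses
$F_\tau$ for an infrequent $\tau$. By Lemma 5, the probability that $k/2$
or more chosen sites do so is less than $1/(4L)$. With probability at
least $3/(4L)$, there are therefore at least $k/2$ chosen sites that are
$39$-ordinary.

Let $O_\tau$ be the event that $\cG$ fails or that there is a
$38$-ordinary site $z$ such that $B(z,11)$ contains both
\begin{itemize}
\item a path of type $\tau$ lying in $\Lambda_r(z)$, and
\item a site at lattice distance $10r$ from $z$.
\end{itemize}
If $z$ is unconfined and $39$-ordinary, then $B(z,50)$ witnesses some
$O_\tau$, by Lemma 4(a) and (\ref{S:stab}). Lemma 5 gives a type $\tau$
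with $\Pb(O_\tau)\ge1-p$. The same bound holds for its unturned images.

\textit{Step 5: restoring the quarter turn.} Let $\T_1=\T$, and let $\T_2$
be the same model rotated by a quarter turn. Couple them so that their
potentials agree on $\Lambda_{30r}(o)$. After a gauge transformation,
their Hamiltonians agree there as well. Subscripts $1,2$ refer to the two
tori.

Take the family of Lemma 4(b) for $\tau$ and $o$. Require the event $O$ in
$\T_1$ for each unturned image and in $\T_2$ for each turned image, and
require $\cG$ in both. All this holds with probability at least
$1-Cnp-2L^{-2}>0$. Fix one such configuration.

The intersection graph is connected, so an unturned path meets a turned
path at some site $w$. For $i=1,2$ we obtain a site $\zeta_i$,
$38$-ordinary in $\T_i$, with
$w\in B_i(\zeta_i,11)\cap\Lambda_r(\zeta_i)$. We also obtain
$b\in B_2(\zeta_2,11)$ with $|b-\zeta_2|=10r$. The function
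$\psi=G_2(\cdot,b)$ solves $(H-E)\psi=0$ on $\Lambda_r(w)$, and
$|\psi(w)|\ge\epsilon^{20}$.

Let $V$ be the component of $w$ in $B_1(\zeta_1,38)\cap B_2(\zeta_2,38)$.
Suppose that $V\subset\Lambda_r(w)$. Then (\ref{S:green}), used in $\T_1$,
gives a boundary pair $(v,v')$ of $V$ with
$|G_1(w,v)||G_2(v',b)|\ge\epsilon^{21}$. Each factor is at most
$\epsilon^{-1}$, so each is at least $\epsilon^{22}$. Thus $D_1(w,v)\le24$
and $D_2(v',b)\le24$. Since $11+24+3=38$, both $v$ and $v'$ lie in both
balls. This contradicts the fact that exactly one of them belongs to the
component $V$.

Hence $V$ contains a path from $w$ to distance $r$. This path lies in
$\Lambda_{2r}(\zeta_1)\cap\Lambda_{2r}(\zeta_2)$, and by Lemma 4(a) it has
a subpath of some type $\tau'$. Both $\zeta_i$ are $38$-ordinary, so
$\tau'$ is frequent in both tori. In other words, $\tau'$ and a turned
image of $\tau'$ are frequent in $\T$. All images of $\tau'$ are then
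frequent in $\T$.

\textit{Step 6: the short circuit.} Apply Lemma 4(b) to $\tau'$ and $o$.
With probability at least $1-Cnp$, the events $F$ hold for the whole
family. On $\cG$ they give at most $Cn$ paths of $D$-diameter at most $80$,
whose intersection graph is connected and whose union contains a circuit
around $o$. So $f$ varies by at most $Cn$ on this circuit.

Every level counted by $Y$ has a path in $\{|f-120j|\le16\}$ that starts in
$\Lambda_{3r}(o)$ and leaves $\Lambda_{6r}(o)$. This path meets the
circuit, and therefore $Y\le Cn$. Using $Y\le r$ and $\Pb\{Y>k\}<1/L$, we
conclude that
\[
\E Y\le Cn+k\cdot Cnp+r/L\le Cn^6 .
\]
Summing over the groups completes the proof. \done

\section{Lyapunov exponent and conductance}

We now prove the theorem. For a cylinder of $N$ columns, let $t_N$ be the
minimum of $d(x,y)$ over $x$ in the first and $y$ in the last column.

\textit{Attaching the leads.} Let $N=L$, let $\mathsf{G}$ be the
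restriction of $G$ to the two end columns, and let $Z=\pm1$ on these
columns. The corresponding restriction of $G^\mathrm{o}$ is
$\mathsf{G}^\mathrm{o}=\mathsf{G}(1-i\mathsf{G})^{-1}$, so
\[
[Z,\mathsf{G}^\mathrm{o}]
=(1-i\mathsf{G})^{-1}[Z,\mathsf{G}](1-i\mathsf{G})^{-1}.
\]
The scattering matrix $1+2i\mathsf{G}^\mathrm{o}$ is unitary. Its two
off-diagonal blocks therefore have equal norms, and $g\le L$. Since
$\mathsf{G}$ is Hermitian, we obtain
\begin{equation}
\frac{4\|G_{1,L}\|^2}{(1+\|\mathsf{G}\|^2)^2}\le g\le4\|G_{1,L}\|^2 .
\label{S:g}
\end{equation}
By (\ref{S:apriori}), $\ln(1+\|\mathsf{G}\|^2)\le C\ln L$ with probability
at least $9/10$. Consequently
\begin{equation}
\Pb\{t_L>t\}\le1/4\quad\Longrightarrow\quad
-\ln g_\mathrm{med}\le2t+C\ln L.\label{S:med}
\end{equation}

\textit{Proof of (\ref{eq:lower}).} Let $L\ge3\ell$ and $N\ge12$. Cut the
cylinder in the middle. For $x,y$ in the two end columns,
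$|G(x,y)|\le\sum|G_\mathrm{left}(x,v)||G(v',y)|$, where the sum is over
the $L$ cut bonds. Use the Cauchy-Schwarz inequality, (\ref{S:apriori}),
and Lemma 2 at $v'$ with $R=N/3$. This gives
\[
\E\|G_{1,N}\|^{1/8}\le CL^3\ell^{-\lfloor N/6\ell\rfloor/2}.
\]
Jensen's inequality yields $\gamma\ge c\ln\ell/\ell$. For $N=L$,
(\ref{S:g}) and $g\le L$ give $g\le2L\|G_{1,L}\|^{1/8}$. Thus
$\E g\le CL^4\ell^{-\lfloor L/6\ell\rfloor/2}$, and the prefactor can be
absorbed when $L\ge C\ell$.

\textit{Proof of (\ref{eq:upper}) for $L\le\ell^4$.} If $L$ is bounded,
(\ref{S:mom}) and (\ref{S:med}) suffice, so we take $L$ large. Note that
$n=\ln L\le4\ln M$.

Let $L\le N\le L^5$, and let $K/2$ be the smallest multiple of $q$ greater
than $N$. The torus $\T$ contains two cylinders of $N$ columns, shifted by
$K/2$, which are independent and identically distributed. They are
separated by two bands $S_1,S_2$ of at most $q$ columns. For $x\in S_1$
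and $y\in S_2$ in one row, the Schur complement on $S_1\cup S_2$ gives
\[
G_\T(x,y)=\sum_{v\in S_1,\,w\in S_2}
G_{\T\setminus S_2}(x,v)\,J(v,w)\,G_\T(w,y).
\]
Each $J(v,w)$ is a sum of at most two end-to-end entries of the Green's
functions of the two cylinders. By (\ref{S:apriori}), the logarithm of the
largest outer factor has expectation at most $Cn$. The Proposition
therefore gives
\begin{equation}
\E\min(t_N,t_N')\le CNn^9/M,\label{S:min}
\end{equation}
where $t_N'$ is an independent copy of $t_N$. By (\ref{S:apriori}), the
positive part of the minimum obeys the same bound.

For $N=L$, Markov's inequality gives $\Pb\{t_L>t\}^2\le CLn^9/(Mt)$. With
(\ref{S:med}), this proves the conductance bound.

For $N=L^5$, the minimum in (\ref{S:min}) runs over $2L^2$ variables
$d(v,w)$. By (\ref{S:mom}), their variances sum to at most $CL^8$. The
smallest of their means thus exceeds the mean of their minimum by at most
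$CL^4=CN/L$. So one fixed end-to-end pair satisfies
$\E d(v,w)\le CNn^9/M$.

A much longer cylinder contains translates of this piece with period
$K/2$. Delete the at most $2L$ sites bordering one piece and use
(\ref{S:del}). This shows that the bound on $\E d(v,w)$ also holds in the
long cylinder, with an extra term $CL$. By (\ref{S:mom}), joining
successive pairs costs another $CL$. Chaining gives $\gamma\le Cn^9/M$, as
claimed.

\textit{Proof of (\ref{eq:upper}) for $L>\ell^4$.} Let
$R=\lfloor\ell^3/3\rfloor$. Let $\Omega$ be a connected region of the
plane or the cylinder that contains $\Lambda_R(x)$, and let $y$ lie in the
row of $x$ with $0<|x-y|\le\ell$. We claim that
\begin{equation}
\E d_\Omega(x,y)\le C(\ln\ell)^9.\label{S:bulk}
\end{equation}
For bounded $\ell$ this follows from (\ref{S:mom}). Otherwise take a torus
with sides $q\ell^3$ and $\ell^3$ that has the same potentials on
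$\Lambda_R(x)$. The Proposition gives $\E d_\T(x,y)\le C(\ln\ell)^9$.

Compare both Green's functions with $G_{\Lambda_R(x)}$ by the resolvent
identity. The Cauchy-Schwarz inequality, (\ref{S:apriori}), and Lemma 2
give $\E|G_\Omega(x,y)-G_\T(x,y)|^{1/8}\le e^{-c\ell^2}$. By
(\ref{S:mom}), $\Pb\{d_\T(x,y)>c\ell^2\}\le C\ell^{-2}$. Hence
$d_\Omega\le d_\T+\ln2$ outside an event of probability $C\ell^{-2}$. By
(\ref{S:mom}) again, this event contributes at most $C$ to either mean.
This proves (\ref{S:bulk}).

Chain (\ref{S:bulk}) along a row, and use (\ref{S:mom}) within distance
$C\ell^3$ of the two ends. We obtain
$\E t_N\le C\ell^3+CN(\ln\ell)^9/\ell$. Letting $N\to\infty$ bounds
$\gamma$. For $N=L$, note that $\ell^3+\ln L\le CL/\ell$ and that the
negative part of $t_L$ has mean at most $C\ln L$. Markov's inequality and
(\ref{S:med}) give the conductance bound.

\textit{Proof of (\ref{eq:xi}).} For $\xi_\mathrm{typ}$, divide
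(\ref{eq:upper}) and (\ref{eq:lower}) by $L$ and let $L\to\infty$. Lemma 2
gives $\xi_\mathrm{av}^{-1}\ge2\ln\ell/\ell$. Finally,
$-4\ln\E|G|^{1/4}\le\E d$ by Jensen's inequality, so chaining
(\ref{S:bulk}) in the plane gives
$\xi_\mathrm{av}^{-1}\le C(\ln\ell)^9/\ell$. \done

\section{Existence of the transition}

This section translates known results into a statement about $\ell$. The
function $b_r$ is continuous in the complex energy, because
(\ref{S:apriori}) gives uniform integrability. The set $\{\ell<\infty\}$
is therefore open. Suppose that $E_i\to E$ with $\ell(E_i)$ bounded. Then
$b_r(E)\le r^{-5}$ for some $r\ge r_0$, and Lemma 2 gives
$\ell(E)<\infty$. So $\ell$ diverges at every boundary point of
$\{\ell<\infty\}$. These points are what we call mobility edges.

Consider a band of the clean model with nonzero Chern number whose
adjacent gaps exceed $W$. For $\Phi=1/q$ with $q\ge3$, the outermost bands
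have Chern number $\pm1$ \cite{TKNN}. Choose energies $E_-$ and $E_+$ in
the two gaps, farther than $W/2$ from the clean spectrum. They stay outside
the spectrum as the disorder is switched on, so their Hall conductances
differ. The planar Green's function decays exponentially at $E_\pm$ by the
Combes-Thomas bound \cite{AW}. The resolvent identity and
(\ref{S:apriori}) then give $\ell(E_\pm)<\infty$.

Suppose that $\ell$ were finite on all of $[E_-,E_+]$. Continuity of
$b_r$, compactness, Lemma 2, and the Combes-Thomas bound would give
$\E|G(x,y;E+i\eta)|^{1/4}\le Ce^{-c|x-y|}$ in the plane, uniformly in
$E\in[E_-,E_+]$ and $\eta\ne0$. Under this condition the Hall conductance
is constant on the interval \cite{BES,AG}, a contradiction. The interval
thus contains a mobility edge.

\end{document}
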